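\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[top=25mm,bottom=27mm,left=27mm,right=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}

\begin{document}

\title[Monochromatic dilated sumset structures]{Monochromatic dilated sumset structures on $\N$:\\ sparse summands and many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

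\begin{abstract}
Lian and Xiao proved that for $a<b$, every $2$-coloring of $\N$ has a monochromatic set $(B+aC)\cup(B+bC)$ with $B$ of any given finite size and $C$ infinite. We show that $B$ can be found inside any prescribed set $H$ with $|H\cap[1,N]|\ge \exp((7+\log b)\sqrt{\log N})$ for infinitely many $N$, such as the primes or the squares. When $b-a$ divides $a$, it suffices that $|H\cap[1,N]|/\log N$ be unbounded, and this growth condition is optimal. For $k$ colors and $d$ coefficients, we show that more than $d/k$ of the sets $B+aC$ can be made to lie in one color, with $B$ of positive density in any given long arithmetic progression. In all cases the counting function of $C$ is infinitely often of logarithmic order, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite sumset structures}
Hindman's finite sums theorem \cite{H74} of 1974 shows, among much else, that every finite coloring of $\N$ has a monochromatic sumset $B+C$ with $B$ and $C$ infinite. In 2019, Moreira, Richter and Robertson \cite{MRR} found such a sumset in every set of positive upper Banach density.

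Some sumset structures appear in all $2$-colorings but not in all $3$-colorings. In 2026, Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Owings} showed that $B+B$ with $B$ infinite is one of them, settling a question of Owings. Further problems and results can be found in \cite{KMRR,HH,LS}.

\subsection{Sumsets with several dilates}
In 2024, Lian and Xiao studied the structures $\bigcup_{P}(B+P(C))$, where $C$ is infinite and $P$ runs over finitely many polynomials without constant term. Their main result is the following.

\begin{thm}[{\cite[Theorem 1.7]{LX}}]\label{LXthm}
Let $a<b$ and $r$ be natural numbers. Every $2$-coloring of $\N$ admits an $r$-element set $B\subset\N$ and an infinite set $C\subset\N$ for which $(B+aC)\cup(B+bC)$ is monochromatic.
\end{thm}

They also showed that the statement fails with three colors, with three coefficients, with $B$ infinite, or with a nonlinear polynomial \cite[Propositions 1.5 and 1.6]{LX}. Their proof combines ergodic theory with Szemer\'edi's theorem. We know of no later strengthening of Theorem \ref{LXthm}. A related problem, with reflections in place of dilations, is that of centerpole sets \cite{BC}.

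\subsection{Main results}
Theorem \ref{LXthm} does not say where $B$ lies or how large $C$ is, and it is confined to two colors. This leads to the following.

\begin{ques}\label{Q}
\begin{itemize}
\item[(1)] How sparse can a set $H\subset\N$, given before the coloring, be if $B$ is always to be found inside $H$? How large can $C$ be?
\item[(2)] Given $k$ colors and a set $A$ of $d$ coefficients, how many of the sets $B+aC$, $a\in A$, can be made to lie in one color?
\end{itemize}
\end{ques}

Two colorings limit the possible answers. The first is the one used in \cite[Proposition 1.5(3)]{LX} to exclude infinite $B$.

\begin{prop}\label{P}
\begin{itemize}
\item[(1)] Let $a<b$. There is a $2$-coloring of $\N$ with the following property. If $B$ is finite and non-empty, $C$ is infinite and $(B+aC)\cup(B+bC)$ is monochromatic, then
$$\max B<\frac ba\min B\quad\text{and}\quad |C\cap[1,X]|=O(\log X).$$
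\item[(2)] Let $k\ge2$ and $A=\{2,4,\ldots,2^d\}$. There is a $k$-coloring of $\N$ such that for each $h\in\N$ and all large $n$, every color contains at most $\lfloor d/k\rfloor+1$ of the numbers $h+an$, $a\in A$.
\end{itemize}
\end{prop}

In view of (1), we call $C\subset\N$ \textbf{logarithmically large} if
$$\limsup_{X\to\infty}\frac{|C\cap[1,X]|}{\log X}>0.$$
Our first theorem places $B$ inside an arbitrary set with enough elements.

\begin{thm}\label{T1}
Let $a<b$ be natural numbers. There is $N_0=N_0(a,b)$, and for each $r\in\N$ there is $K=K(a,b,r)$, with the following property. Let $H\subset\N$ be finite with $\max H-\min H\le N$, and assume one of the following:
\begin{itemize}
\item[(1)] $N\ge N_0$ and $|H|\ge r\exp\big((6+\log b)\sqrt{\log N}\big)$;
\item[(2)] $b-a$ divides $a$, $N\ge2$ and $|H|\ge K\log N$.
\end{itemize}
Then for every $2$-coloring of $\N$ there are $B\subset H$ with $|B|=r$ and a logarithmically large $C\subset\N$ such that $(B+aC)\cup(B+bC)$ is monochromatic.
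\end{thm}

Applying this to the sets $H\cap[1,N]$ gives the following.

\begin{cor}\label{C1}
Let $a<b$ and $H\subset\N$. Suppose that
$$\limsup_{N\to\infty}\frac{\log|H\cap[1,N]|}{\sqrt{\log N}}>6+\log b,$$
or that $b-a$ divides $a$ and
$$\limsup_{N\to\infty}\frac{|H\cap[1,N]|}{\log N}=\infty.$$
Then for every $r$, Theorem \ref{LXthm} holds with $B\subset H$ and $C$ logarithmically large.
\end{cor}

For example, if $P\in\Z[n]$ is non-constant with positive leading coefficient, then every $2$-coloring has a monochromatic set $(P(B)+aC)\cup(P(B)+bC)$ with $B$ a set of $r$ primes and $C$ infinite. For $(a,b)=(1,2)$, one may even take $H=\{2^i3^j:i,j\in\N\}$.

Our second theorem concerns Question \ref{Q}(2).

\begin{thm}\label{T2}
Let $k\ge2$ and let $A\subset\N$ have $d\ge 1$ elements. There is $\delta=\delta(k,A)>0$ with the following property. For every $k$-coloring of $\N$ and every finite arithmetic progression $I\subset\N$ with $|I|\ge1/\delta$, there are $A'\subset A$, $B\subset I$ and a logarithmically large $C\subset\N$ such that
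$$|A'|>d/k,\qquad |B|\ge\delta|I|,\qquad\text{and}\qquad\bigcup_{a\in A'}(B+aC)\ \text{is monochromatic}.$$
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] The pigeonhole principle gives $|A'|\ge d/k$, so the content of Theorem \ref{T2} is the strict inequality when $k\mid d$. By Proposition \ref{P}(2), the bound cannot be raised for any $k$ and $d$.
\item[(2)] The case $k=d=2$ of Theorem \ref{T2} is Theorem \ref{LXthm} with the linear bound $\max B=O_{a,b}(r)$. For all $k$ and $d$, the theorems of Szemer\'edi \cite{Sz} and Green--Tao \cite{GT} allow $B$ to be an $r$-term arithmetic progression of primes.
\item[(3)] The logarithmic condition on $H$ is optimal. By Proposition \ref{P}(1), the set $H=\{b^j:j\in\N\}$ fails already for $r=2$. For any $T>0$, the set $H=\{\lfloor e^{j/T}\rfloor:j\in\N\}$ has $|H\cap[1,N]|\sim T\log N$ and fails for large $r$.
\item[(4)] When $b-a$ does not divide $a$, a gap remains. We do not know whether the logarithmic condition suffices in that case.
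\end{itemize}
\end{rem}

Our starting point is the observation in the proof of \cite[Lemma 3.2]{LX} that if $h+an$ and $h+bn$ never have the same color, then the coloring has a periodicity. We prove that the coloring is still almost constant along a progression when a few coincidences are allowed for each $n$, and this gives a contradiction.

For Theorem \ref{T1}(1) we choose a scale of small doubling and count paths, in the manner of Kleiner's proof of Gromov's theorem \cite{Kl}. For Theorem \ref{T1}(2) we combine Friedgut's junta theorem \cite{Fr} with the entropy of random subset sums. A logarithmic threshold for the redundancy of generators also appears in the sparsification of abelian Cayley graphs \cite{BKMT}, although we use no result from there. Our proofs do not use Theorem \ref{LXthm}.

\subsection*{Structure of the paper.} Section \ref{SP} collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{SA} and \ref{SB}, and Proposition \ref{P} in Section \ref{SC}.

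\section{Preliminaries}\label{SP}

\subsection{Notation}
\begin{itemize}
\item Logarithms are natural unless a base is shown. For finite non-empty $S\subset\Z$, we put $\diam S=\max S-\min S$.
\item For $D\subset\Z$, the set $jD=\{jx:x\in D\}$ is a dilate, and $D^{[t]}=D+\cdots+D$ is the $t$-fold sumset.
\item $\Ent$ denotes Shannon entropy, and $\mathrm I(\cdot\,;\cdot)$ denotes mutual information.
\end{itemize}

\begin{lemma}\label{large}
Let $\lambda>1$. If the union of finitely many subsets of $\N$ meets $[X,\lambda X]$ for all large $X$, then one of these subsets is logarithmically large.
\end{lemma}
\begin{proof}
Taking $X=(2\lambda)^j$ shows that the union is logarithmically large. Now apply the pigeonhole principle.
\end{proof}

\subsection{Dissociated sets}
A finite set of integers is \textbf{dissociated} if its subset sums are distinct. The next fact is standard; compare \cite{LY}.

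\begin{lemma}\label{basis}
Let $N\ge5$ and $\ell=\lceil2\log_2N\rceil$. Every non-empty $T\subset\Z$ with $\diam T\le N$ has a non-empty subset $\Lambda$ with $|\Lambda|\le\ell+1$ and $T-T\subset(\Lambda-\Lambda)^{[2\ell]}$.
\end{lemma}
\begin{proof}
Fix $t_0\in T$ and a maximal dissociated set $\Lambda_0\subset T-t_0$. Counting subset sums gives $2^{|\Lambda_0|}\le|\Lambda_0|N+1$, so $|\Lambda_0|\le\ell$. By maximality, each element of $T-t_0$ is a combination of the elements of $\Lambda_0$ with coefficients in $\{-1,0,1\}$. Take $\Lambda=\{t_0\}\cup(\Lambda_0+t_0)$.
\end{proof}

We call such a set $\Lambda$ a \textbf{basis} of $T$.

\subsection{Friedgut's junta theorem}
Let $S$ be finite and let $\xi$ be uniform on $\{0,1\}^S$. The \textbf{total influence} of $F:\{0,1\}^S\to\{0,1\}$ is $\sum_{s\in S}\PP(F(\xi)\ne F(\xi^s))$, where $\xi^s$ is $\xi$ with coordinate $s$ flipped.

\begin{thm}[\cite{Fr}]\label{junta}
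For all $\Gamma,\delta>0$ there is $j\in\N$ with the following property. For every finite $S$ and every $F:\{0,1\}^S\to\{0,1\}$ of total influence at most $\Gamma$, there is $F':\{0,1\}^S\to\{0,1\}$, depending on at most $j$ coordinates, with $\PP(F\ne F')\le\delta$.
\end{thm}

\begin{lemma}\label{entropy}
For all $\Gamma,\eta>0$ there is $K_0$ with the following property. Let $N\ge2$ and $S\subset\Z$ satisfy $\diam S\le N$ and $|S|\ge K_0\log N$. Then there is $S'\subset S$ with $|S'|\ge|S|/2$ such that $\Var F\le\eta$ for every $F:\{0,1\}^{S'}\to\{0,1\}$ which has total influence at most $\Gamma$ and depends only on the pair
$$\Big(\sum_{s\in S'}\xi_s s,\ \sum_{s\in S'}\xi_s\Big).$$
\end{lemma}
\begin{proof}
Let $\mathrm h$ be the binary entropy function. Choose $\delta\in(0,1/2)$ with $\delta+\mathrm h(\delta)\le\eta$, take $j$ from Theorem \ref{junta}, and put $K_0=10j/\delta$. For $T\subset S$, let $Z_T=\sum_{s\in T}\xi_s(s,1)\in\Z^2$. Since $|S|\le N+1$,
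$$0\le\Ent(Z_T)\le\log\big((|S|N+1)(|S|+1)\big)\le5\log N.$$

Start from $T=S$. As long as some $J\subset T$ with $|J|\le j$ satisfies $\Ent(Z_T)-\Ent(Z_{T\setminus J})>\delta$, replace $T$ by $T\setminus J$. There are at most $5\delta^{-1}\log N$ steps, so the final set $S'$ has at least $|S|/2$ elements. For every $J\subset S'$ with $|J|\le j$,
$$\mathrm I\big(Z_{S'};(\xi_s)_{s\in J}\big)=\Ent(Z_{S'})-\Ent(Z_{S'\setminus J})\le\delta.$$

Let $F$ be as in the statement and take $F'$ from Theorem \ref{junta}. Since $F$ is a function of $Z_{S'}$ and $F'$ is a function of at most $j$ coordinates, $\mathrm I(F;F')\le\delta$. Also $\Ent(F\mid F')\le\mathrm h(\PP(F\neq F'))\le\mathrm h(\delta)$. Hence
$$\Var F\le\Ent(F)=\mathrm I(F;F')+\Ent(F\mid F')\le\eta.\qedhere$$
\end{proof}

\subsection{A Poincar\'e inequality}\label{geom}
Let $S$ be finite. Let $G'=(G'_s)_{s\in S}$ have independent coordinates with $\PP(G'_s=j)=2^{-|j|}/3$ for $j\in\Z$. Let $\xi$ be uniform on $\{0,1\}^S$ and independent of $G'$, and put $G=G'+\xi$. The law $p$ of each $G_s$ is symmetric about $1/2$ and satisfies $p(j\pm1)\le2p(j)$. Therefore
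\begin{equation}\label{dom}
\E\,\Phi(G+t)\le2^{\|t\|_1}\,\E\,\Phi(G)\qquad\text{for all }t\in\Z^S\text{ and }\Phi\ge0.
\end{equation}
The following inequality is of a standard type.

\begin{lemma}\label{poincare}
There is an absolute constant $\kappa>1$ such that for every finite $S$ and every square-integrable $F(G)$,
$$\Var F(G)\le\kappa\,\E\Var\big(F(G)\mid G'\big).$$
\end{lemma}
\begin{proof}
Suppose first that $|S|=1$, and write $\nabla F(i)=F(i+1)-F(i)$. Then
$$\E\Var(F(G)\mid G')=\frac1{12}\sum_i2^{-|i|}|\nabla F(i)|^2.$$
For $j>0$, the Cauchy--Schwarz inequality gives
$$|F(j)-F(0)|^2\le3\cdot2^{j/2}\sum_{0\le i<j}2^{-i/2}|\nabla F(i)|^2,$$
and the case $j<0$ is symmetric. Multiplying by $p(j)\le2^{-|j|}$ and summing over $j$ proves the inequality.

Equivalently, the operator $F\mapsto\E(F(G)\mid G')$ has norm at most $(1-1/\kappa)^{1/2}$ on functions of mean zero. It also fixes constants and preserves means. For general $S$, the corresponding operator is a tensor power of this one. Splitting each factor into constants and functions of mean zero shows that the tensor power obeys the same norm bound on functions of mean zero. This is the required inequality.
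\end{proof}

\section{Proof of Theorem \ref{T1}}\label{SA}

Fix $a<b$ and put
$$M=\operatorname{lcm}(a,b),\qquad\alpha=M/b,\qquad\beta=M/a,\qquad c=\beta-\alpha,\qquad\ep=\frac1{6b}.$$
Then $\beta\le b$, and $c=1$ exactly when $b-a$ divides $a$. For $u,v:\Z\to\{0,1\}$ and $s,y\in\Z$, let
$$\theta_s(y)=|v(y)-u(y+cs)|.$$
By the triangle inequality,
\begin{equation}\label{step}
|v(y)-v(y')|\le\theta_s(y)+\theta_{s'}(y')\qquad\text{whenever }y'=y+c(s-s').
\end{equation}
Given a finite $S\subset\Z$ and $r\in\N$, we say that $(u,v)$ is \textbf{admissible} on a set $J\subset\Z$ if
\begin{equation}\label{adm}
\sum_{s\in S}\theta_s(n+\alpha s)\le r\qquad\text{for all }n\in J.
\end{equation}

\begin{defn}\label{rigid}
The set $S$ is \textbf{$r$-rigid} if there are $S'\subset S$ with $|S'|\ge cr/\ep$ and a probability measure $\mu$ on $g\Z$, where $g=c\cdot\gcd(S'-S')$, such that the following holds. For every pair $(u,v)$ admissible on $\Z$, there is $\gamma\in\{0,1\}$ such that
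$$V(x):=\sum_yv(x+y)\mu(y)\quad\text{satisfies}\quad|V(x)-\gamma|<\ep\ \text{ for all }x\in g\Z.$$
\end{defn}

If $(u,v)$ is admissible on $\Z$ for $S+t$, then $(u(\cdot+ct),v)$ is admissible on $\Z$ for $S$. So rigidity is invariant under translations of $S$.

We first show that rigidity yields the desired structure, and then that large sets are rigid.

\subsection{From rigid sets to colorings}

\begin{prop}\label{reduce}
Let $S$ be $r$-rigid, let $h_0+MS\subset\N$, and let $f:\N\to\{0,1\}$. For every sufficiently large $X$ there is an integer $n\in[X,2bX]$ such that $f(h+an)=f(h+bn)$ for more than $r$ elements $h\in h_0+MS$.
\end{prop}
\begin{proof}
Take $S',g,\mu$ from Definition \ref{rigid}. After translating $S$ and changing $h_0$, we may assume that $0\in S'$. Then $h_0\in\N$ and $S'\subset(g/c)\Z$. For $n\ge0$ put
$$u(n)=f(h_0+an),\qquad v(n)=1-f(h_0+bn),$$
and let $u,v$ vanish on the negative integers. If $h=h_0+Ms$, then $h+an=h_0+a(n+\beta s)$ and $h+bn=h_0+b(n+\alpha s)$. So for large $n$, we have $\theta_s(n+\alpha s)=1$ exactly when $f(h+an)=f(h+bn)$.

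Suppose the proposition fails. Then $(u,v)$ is admissible on $J=[X,2bX]\cap\Z$ for arbitrarily large $X$. We let $X\to\infty$ through such values and write $Z=(2b-1)X/g$.

The pairs for which $V(0)$ and $V(g)$ are both at distance less than $\ep$ from the same element of $\{0,1\}$ form an open subset of $(\{0,1\}^\Z)^2$. This subset contains every pair admissible on $\Z$. By compactness, there is $\rho$ such that it contains every pair admissible on $[-\rho,\rho]\cap\Z$. Apply this to the translates of $(u,v)$. As $\ep<1/2$, we obtain a single $\gamma\in\{0,1\}$, depending on $X$, with $|V(x)-\gamma|<\ep$ for all $x\in g\Z\cap[X+\rho,2bX-\rho]$. Summing over $x$ gives
\begin{equation}\label{vconst}
|\{x\in g\Z\cap J:v(x)\ne\gamma\}|\le(\ep+o(1))Z.
\end{equation}

If $x\in g\Z$ and $s\in S'$, then $x-\alpha s\in(g/c)\Z$. Hence \eqref{adm} gives
$$\sum_{s\in S'}\ \sum_{x\in g\Z\cap J}\theta_s(x)\le(cr+o(1))Z.$$
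Since $|S'|\ge cr/\ep$, the inner sum is at most $(\ep+o(1))Z$ for some $s\in S'$. As $cs\in g\Z$, this and \eqref{vconst} give
\begin{equation}\label{uconst}
|\{x\in g\Z\cap J:u(x)\ne\gamma\}|\le(2\ep+o(1))Z.
\end{equation}

There are at least $X/g-1$ numbers $y\in g\Z\cap[X/a,2X]$. For each of them, $ay$ and $by$ lie in $g\Z\cap J$, and
$$u(by)=f(h_0+aby)=1-v(ay).$$
So $u(by)\ne\gamma$ or $v(ay)\ne\gamma$. By \eqref{vconst} and \eqref{uconst}, we get $1\le3\ep(2b-1)+o(1)$, which contradicts $\ep=1/(6b)$.
\end{proof}

\subsection{Rigid sets for arbitrary coefficients}

\begin{prop}\label{rigidA}
Let $N$ be sufficiently large in terms of $a,b$, and let $r\in\N$. Every $S\subset\Z$ with $\diam S\le N$ and $|S|\ge r\exp\big((5.9+\log b)\sqrt{\log N}\big)$ is $r$-rigid.
\end{prop}
\begin{proof}
Let $\ell$ be as in Lemma \ref{basis}, and put
$$m=\lceil\sqrt{\log N}\rceil,\qquad T_i=\ell(5\beta)^{m-i}\ \ (0\le i\le m),\qquad\Delta=N^{2/m},\qquad q=\lceil16\ell T_0\Delta^2r/\ep\rceil.$$

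\noindent\textbf{Step I. Choice of a subset and a scale.}
Uniformly in $r$,
$$mq(\ell+1)+cr/\ep\le r\exp\big((4+\log(5\beta)+o(1))\sqrt{\log N}\big)\le|S|.$$
We can therefore construct $S=S_0\supset S_1\supset\cdots\supset S_m$ with $|S_m|\ge cr/\ep$, where $S_{i+1}$ is obtained from $S_i$ by removing a basis of the current set $q$ times in succession. Translate so that $0\in S_m$, and put
$$D_i=S_i-S_i\supset S_i,\qquad\Omega_i=D_i^{[T_i]}.$$
Since $|\Omega_m|\ge1$ and $|\Omega_0|\le2T_0N+1\le N^2$, there is $i<m$ with
$$|\Omega_i|\le\Delta|\Omega_{i+1}|.$$
Write $T=T_{i+1}$ and $\Omega=\Omega_{i+1}$. We take $S'=S_{i+1}$ and let $\mu$ be uniform on $c\Omega\subset g\Z$.

\smallskip
\noindent\textbf{Step II. Almost invariance.}
Let $(u,v)$ be admissible on $\Z$ and let $x\in\Z$. We claim that
\begin{equation}\label{inv}
\sum_{z\in\Omega}|v(x+cz)-v(x+cz+cw)|\le\frac{\ep|\Omega|}{2\Delta}\qquad\text{for all }w\in D_{i+1}^{[2T]}.
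\end{equation}
Put $W=cD_i^{[5T]}$. Since $5cT+\alpha\le5\beta T=T_i$, we have $W-\alpha S_i\subset\Omega_i$. So \eqref{adm} gives
$$\sum_{s\in S_i}\ \sum_{y\in x+W}\theta_s(y)\le r|\Omega_i|.$$
Hence one of the $q$ disjoint bases that make up $S_i\setminus S_{i+1}$, say $\Lambda$, satisfies
\begin{equation}\label{cheap}
\sum_{s\in\Lambda}\ \sum_{y\in x+W}\theta_s(y)\le\frac{r|\Omega_i|}q.
\end{equation}

The set $\Lambda$ is a basis of a set containing $S_{i+1}$, so $D_{i+1}\subset(\Lambda-\Lambda)^{[2\ell]}$. Write $w$ as a sum of $2T$ elements of $D_{i+1}$ and expand these one after another. This gives a path $0=w_0,w_1,\ldots,w_{4\ell T}=w$ with steps in $\Lambda-\Lambda$ and with all $w_j\in D_i^{[2T+2\ell]}\subset D_i^{[4T]}$. In particular, $c(z+w_j)\in W$ for all $z\in\Omega$. By \eqref{step} and \eqref{cheap}, for each $j$,
$$\sum_{z\in\Omega}|v(x+cz+cw_{j-1})-v(x+cz+cw_j)|\le\frac{2r|\Omega_i|}q.$$
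So the left side of \eqref{inv} is at most $8\ell Tr\Delta|\Omega|/q$, and the claim follows from the choice of $q$.

\smallskip
\noindent\textbf{Step III. Rigidity.}
The set $\Omega-\Omega=D_{i+1}^{[2T]}$ lies in $\Omega_i$, so it has at most $\Delta|\Omega|$ elements. Summing \eqref{inv} over it gives
$$\min\{V(x),1-V(x)\}\le2V(x)(1-V(x))=\frac1{|\Omega|^2}\sum_{z,z'\in\Omega}|v(x+cz)-v(x+cz')|\le\frac\ep2.$$
Let $\gamma(x)\in\{0,1\}$ be the integer nearest to $V(x)$. For $w\in D_{i+1}$, \eqref{inv} gives $|V(x)-V(x+cw)|\le\ep/2$, and so $\gamma(x+cw)=\gamma(x)$. Since $cD_{i+1}$ generates $g\Z$, the function $\gamma$ is constant on $g\Z$.
\end{proof}

\subsection{Rigid sets of logarithmic size}

\begin{prop}\label{rigidB}
Suppose that $c=1$. For each $r\in\N$ there is $K_1$ such that for all $N\ge2$, every $S\subset\Z$ with $\diam S\le N$ and $|S|\ge K_1\log N$ is $r$-rigid.
\end{prop}
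\begin{proof}
Take $\kappa$ from Lemma \ref{poincare}. Choose $\eta>0$ with $32\kappa\eta<\ep$, and put $\Gamma=14\cdot2^\alpha r/\eta$. If $K_1$ is large enough, Lemma \ref{entropy} gives $S'\subset S$ with $\nu:=|S'|\ge r/\ep$. The conclusion of that lemma is invariant under translation, so we may assume that $0\in S'$.

Let $G=G'+\xi$ be as in Subsection \ref{geom}, with index set $S'$, and let $e_s$ denote the unit vectors of $\Z^{S'}$. Independently of $(G',\xi)$, let $\omega=(\omega_m)_{m\in\Z}$ be independent uniform elements of $S'$. Define $(R_m)_{m\in\Z}$ by $R_0=0$ and $R_{m+1}-R_m=\omega_m$. Put
$$\sigma(G)=\sum_{s\in S'}G_s-\lfloor\nu/2\rfloor,\qquad Y(G)=\sum_{s\in S'}G_s\,s-R_{\sigma(G)}.$$
By symmetry, each of the events $\sigma(G)\ge0$ and $\sigma(G)\le0$ has probability at least $1/2$. Let $\mu$ be the law of $Y(G)$, which is supported on $g\Z$.

Fix a pair $(u,v)$ admissible on $\Z$ and a point $x\in\Z$. Put $\Theta(G,\omega)=v(x+Y(G))$, so that $V(x)=\E\,\Theta$.

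\smallskip
\noindent\textbf{Step I. The influences of $\Theta$ have bounded sum.}
Let $\tilde Y(G)=\sum_sG_s\,s-R_{\sigma(G)+\alpha}$. Then $Y(G)=\tilde Y(G-\alpha e_s)+\alpha s$ for each $s\in S'$. By \eqref{dom}, and by \eqref{adm} with $n=x+\tilde Y(G)$,
\begin{equation}\label{first}
\sum_{s\in S'}\E\,\theta_s(x+Y(G))\le2^\alpha\,\E\sum_{s\in S'}\theta_s(x+\tilde Y(G)+\alpha s)\le2^\alpha r.
\end{equation}
Next, $Y(G+e_s)=Y(G)+s-\omega_{\sigma(G)}$. Since $c=1$, \eqref{step} gives
\begin{equation}\label{edge}
|\Theta(G+e_s,\omega)-\Theta(G,\omega)|\le\theta_s(x+Y(G))+\Phi(G+e_s),
\end{equation}
where $\Phi(G)=\theta_{\omega_{\sigma(G)-1}}(x+Y(G))$.

To bound $\E\,\Phi(G)$, fix $G$ and write $\sigma=\sigma(G)$. If $\sigma\le0$, then $\omega_{\sigma-1}$ is independent of $R_\sigma$, so
$$\E_\omega\Phi(G)=\frac1\nu\sum_{s'\in S'}\E_\omega\,\theta_{s'}(x+Y(G)).$$
If $\sigma\ge1$, then $\omega_{\sigma-1}$ is independent of $R_{\sigma-1}$, and $Y(G)=Y(G-e_{s'})$ on the event $\omega_{\sigma-1}=s'$. So
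$$\E_\omega\Phi(G)=\frac1\nu\sum_{s'\in S'}\E_\omega\,\theta_{s'}(x+Y(G-e_{s'})).$$
By \eqref{dom} and \eqref{first}, it follows that $\E\,\Phi(G)\le3\cdot2^\alpha r/\nu$. Hence $\E\,\Phi(G+e_s)\le6\cdot2^\alpha r/\nu$ for each $s$. Summing \eqref{edge} over $s$, we get
\begin{equation}\label{infl}
\sum_{s\in S'}\PP\big(\Theta(G+e_s,\omega)\ne\Theta(G,\omega)\big)\le7\cdot2^\alpha r.
\end{equation}

\noindent\textbf{Step II. $\Theta$ hardly depends on $G$.}
Given $(G',\omega)$, consider the function $\xi\mapsto\Theta(G'+\xi,\omega)$. It depends only on $(\sum_s\xi_ss,\sum_s\xi_s)$. Conditioning the $s$-th term of \eqref{infl} on $\xi_s=0$ shows that its expected total influence is at most $14\cdot2^\alpha r$. By Markov's inequality, its total influence exceeds $\Gamma$ with probability at most $\eta$. So Lemma \ref{entropy} gives $\E\Var(\Theta\mid G',\omega)\le2\eta$, and Lemma \ref{poincare} gives $\E\Var(\Theta\mid\omega)\le2\kappa\eta$. Thus, for an independent copy $G^*$ of $G$,
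\begin{equation}\label{twoG}
\PP\big(\Theta(G,\omega)\ne\Theta(G^*,\omega)\big)\le4\kappa\eta.
\end{equation}

\noindent\textbf{Step III. $\Theta$ is almost constant.}
Let $G^+$ and $G^-$ have the law of $G$ conditioned on $\sigma(G)\ge0$ and on $\sigma(G)\le0$, respectively. Let $\omega^*$ be a copy of $\omega$, and take $G,G^*,G^+,G^-,\omega,\omega^*$ independent. Let $\omega^\circ_m=\omega_m$ for $m\ge0$ and $\omega^\circ_m=\omega^*_m$ for $m<0$. Then $\omega^\circ$ has the law of $\omega$, and
$$\Theta(G^+,\omega)=\Theta(G^+,\omega^\circ),\qquad\Theta(G^-,\omega^\circ)=\Theta(G^-,\omega^*).$$
The laws of $G^\pm$ are at most twice the law of $G$. So by \eqref{twoG}, the three events
$$\Theta(G,\omega)\ne\Theta(G^+,\omega),\qquad\Theta(G^+,\omega^\circ)\ne\Theta(G^-,\omega^\circ),\qquad\Theta(G^-,\omega^*)\ne\Theta(G^*,\omega^*)$$
have probabilities at most $8\kappa\eta$, $16\kappa\eta$ and $8\kappa\eta$. Therefore
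$$\min\{V(x),1-V(x)\}\le2V(x)(1-V(x))=\PP\big(\Theta(G,\omega)\ne\Theta(G^*,\omega^*)\big)\le32\kappa\eta<\ep.$$

\noindent\textbf{Step IV. Rigidity.}
For $s,s'\in S'$ we have $Y(G)+s-s'=Y(G+e_s-e_{s'})$. By \eqref{dom}, $V(x+s-s')\le4V(x)$. Since $4\ep<1-\ep$, Step III shows that $V(x)<\ep$ implies $V(x+s-s')<\ep$. As $S'-S'$ is symmetric and generates $g\Z$, either $V<\ep$ on all of $g\Z$ or $V>1-\ep$ on all of $g\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}[Proof of Theorem \ref{T1}]
Some residue class modulo $M$ contains at least $|H|/M$ elements of $H$. Write this part of $H$ as $h_0+MS$, so that $\diam S\le N$.

In case (1), take $N_0$ so large that Proposition \ref{rigidA} applies and $\exp(0.1\sqrt{\log N_0})\ge2M$. In case (2), take $K=MK_1$, where $K_1$ is given by Proposition \ref{rigidB} for $2r$. In both cases $S$ is $2r$-rigid.

Let $f:\N\to\{0,1\}$ be a coloring. For $B\subset H$ with $|B|=r$ and $i\in\{0,1\}$, put
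$$C_{B,i}=\{n\in\N:f(h+an)=f(h+bn)=i\text{ for all }h\in B\}.$$
By Proposition \ref{reduce} and the pigeonhole principle, the union of these finitely many sets meets $[X,2bX]$ for all large $X$. By Lemma \ref{large}, one of them is logarithmically large.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{SB}

Write $A=\{a_1<\cdots<a_d\}$ and let $f$ be a $k$-coloring of $\N$. Call $(h,n)\in\N^2$ \textbf{rich} if some color occurs more than $d/k$ times among $f(h+a_1n),\ldots,f(h+a_dn)$. We deduce Theorem \ref{T2} from the following.

\begin{prop}\label{rich}
There are $\delta_0,L_0>0$, depending only on $k$ and $A$, with the following property. For every integer $L\ge L_0$ and every sufficiently large $X$, there is $n\in[X,2a_dX]$ such that $(h,n)$ is rich for at least $\delta_0L$ integers $h\in[1,L]$.
\end{prop}

If $k\nmid d$, every pair is rich and Proposition \ref{rich} is trivial. So in proving it we assume that $k\mid d$, and in particular $d\ge2$. At a pair that is not rich, every color then occurs exactly $d/k$ times. Put
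$$Q=\prod_{j=2}^d(a_j-a_1),\qquad w_j=\frac Q{a_j-a_1}(a_j,-1)\in\Z^2\quad(2\le j\le d),$$
$$\Pi=\Big\{(iQ,0)+\sum_{j=2}^de_jw_j:\ 0\le i\le d,\ e_j\in\{0,1\}\Big\}.$$
Adding $w_j$ to $(h,n)$ leaves $h+a_jn$ unchanged and increases $h+a_1n$ by $Q$.

\begin{lemma}\label{local}
Let $t\in\Z$, and suppose that $(h,n)+t\Pi$ lies in $\N^2$ and contains no rich pair. Then $f(x)=f(x+Qt)$, where $x=h+a_1n$.
\end{lemma}
\begin{proof}
Let $\phi$ be the indicator function of the color of $x$. Every $(h',n')\in(h,n)+t\Pi$ satisfies $\sum_j\phi(h'+a_jn')=d/k$. Fix $i$ and take the alternating sum of these identities over $e=(e_2,\ldots,e_d)$. The constant and the terms with $j\ge2$ cancel, leaving
$$\sum_{e\in\{0,1\}^{d-1}}(-1)^{|e|}\phi\big(x+(i+|e|)Qt\big)=0\qquad(0\le i\le d),$$
where $|e|=\sum_je_j$. So the sequence $\phi(x+iQt)$, $0\le i\le2d-1$, has vanishing differences of order $d-1$. Hence it is given by a polynomial in $i$ of degree at most $d-2$. This polynomial takes one of the values $0,1$ at least $d$ times, so it is constant.
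\end{proof}

\begin{proof}[Proof of Proposition \ref{rich}]
Let $p\ge Q$ be the largest absolute value of a coordinate of a point of $\Pi$. Put
$$\eta=\frac1{4da_1a_d},\qquad\delta_0=\frac\eta{120a_1p|\Pi|},\qquad L_0=100a_1p.$$
Fix $L\ge L_0$ and let $\ell=\lfloor L/(4p)\rfloor\ge L/(5p)$. Suppose the conclusion fails for arbitrarily large $X$, and let $X\to\infty$ through such values.

\smallskip
\noindent\textbf{Step I. Short progressions are almost monochromatic.}
For $x_0\in Q\Z\cap[a_1(X+L),a_1(2a_dX-L)]$, let $W(x_0)=\{x_0+Qi:0\le i<\ell\}$. Consider the triples $(h,n,t)$ of integers with
$$h\in[L/3,2L/3],\qquad x:=h+a_1n\in W(x_0),\qquad|t|<\ell,\qquad f(x)\ne f(x+Qt).$$
For each such triple, $(h,n)+t\Pi$ lies in the box $[1,L]\times[x_0/a_1-L,x_0/a_1+L]$, and by Lemma \ref{local} it contains a rich pair. By assumption, the box contains at most $3\delta_0L^2$ rich pairs. For fixed $t$ and $\pi\in\Pi$, the map $(h,n)\mapsto(h,n)+t\pi$ is injective. So there are at most $6\ell|\Pi|\delta_0L^2$ triples.

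Each $x\in W(x_0)$ has at least $L/(4a_1)$ representations $h+a_1n$ with $h\in[L/3,2L/3]$. Hence the number of ordered pairs of points of $W(x_0)$ with different colors is at most
$$24a_1|\Pi|\delta_0\ell L\le\eta\ell^2.$$
If the colors have proportions $q_1,\ldots,q_k$ in $W(x_0)$, then $\max_iq_i\ge\sum_iq_i^2\ge1-\eta$.

\smallskip
\noindent\textbf{Step II. One color dominates throughout.}
The sets $W(x_0)$ and $W(x_0+Q)$ have $\ell+1$ points altogether. Since $\eta\le1/4$ and $\ell\ge3$, their most frequent colors agree. So the most frequent color $\gamma$ does not depend on $x_0$. Averaging over $x_0$, the number of multiples of $Q$ in $[a_1X,2a_1a_dX]$ that do not have color $\gamma$ is at most
$$(\eta+o(1))\frac{2a_1a_dX}Q=\Big(\frac1{2d}+o(1)\Big)\frac XQ.$$

Fix $h\in Q\Z\cap[1,L]$. By a union bound over $j$, at least $(1/2-o(1))X/Q$ numbers $n\in Q\Z\cap[X,2X]$ satisfy $f(h+a_jn)=\gamma$ for all $j$. These pairs $(h,n)$ are rich, because $k\ge2$. Averaging over $n$, we find $n\in[X,2X]$ for which at least
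$$(1/2-o(1))\lfloor L/Q\rfloor\ge\frac L{5Q}>\delta_0L$$
values of $h\in[1,L]$ give a rich pair. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\delta=\min\{\delta_0/(k2^d),1/L_0\}$. Write $I=\{h_0+qh:1\le h\le L\}$ with $q\in\N$. Replacing $f$ by $x\mapsto f(h_0+qx)$, and afterwards $B$ by $h_0+qB$ and $C$ by $qC$, we may assume that $I=\{1,\ldots,L\}$, where $L\ge L_0$.

To each rich pair $(h,n)$ assign a color $i$ and a set $A'\subset A$ with $|A'|>d/k$ such that $f(h+an)=i$ for all $a\in A'$. There are at most $k2^d$ choices of $(i,A')$. So for every $n$ supplied by Proposition \ref{rich}, there is a triple $(i,A',B)$ with $|A'|>d/k$, $B\subset I$ and $|B|\ge\delta L$ such that $f(h+an)=i$ for all $h\in B$ and $a\in A'$. There are finitely many such triples. By Lemma \ref{large}, one of them occurs for a logarithmically large set $C$ of values of $n$.
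\end{proof}

\section{Proof of Proposition \ref{P}}\label{SC}

\subsection{Proof of (1) of Proposition \ref{P}}
\begin{proof}
Let $\lambda=b/a$, and color $x$ by the parity of $\lfloor\log_\lambda x\rfloor$. Let $h\in B$ and $n\in C$. We have $h+an<h+bn<\lambda(h+an)$, and $h+an$ and $h+bn$ have the same color. So there is an integer $m\geq0$ with
$$\lambda^m\le h+an<h+bn<\lambda^{m+1}.$$
With $t=\lambda^m-an$, this gives $t\le h<\lambda t$. In particular, $0<\lambda^m-an\le h$.

For fixed $h$, each $m$ thus arises from at most $h$ values of $n$, and $m=O(\log X)$ when $n\le X$. Hence $|C\cap[1,X]|=O(\log X)$.

For large $n\in C$, the interval $(an,an+\max B]$ contains at most one power of $\lambda$. Then $t$ is the same for all $h\in B$, and so $B\subset[t,\lambda t)$.
\end{proof}

\subsection{Proof of (2) of Proposition \ref{P}}
\begin{proof}
Put $\psi(x)=(1+1/d)\log_2x$, and color $x$ by $\lfloor\psi(x)\rfloor$ modulo $k$. Fix $h$. As $n\to\infty$,
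$$\psi(h+2^{j+1}n)-\psi(h+2^jn)\to1+\frac1d>1,\qquad\psi(h+2^dn)-\psi(h+2n)\to d-\frac1d<d.$$
So for large $n$, the integers $\lfloor\psi(h+2^jn)\rfloor$, $1\le j\le d$, are distinct and lie among $d+1$ consecutive integers. Each residue class modulo $k$ therefore contains at most $\lceil(d+1)/k\rceil=\lfloor d/k\rfloor+1$ of them.
\end{proof}

\end{document}
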